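\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\allowdisplaybreaks
\def\cK{\mathcal K}\def\cO{\mathcal O}\def\cE{\mathcal E}\def\R{\mathbb R}
\def\p{\partial}\def\ve{\varepsilon}\def\ls{\lesssim}\def\bn{\mathbf n}
\newcommand{\w}[1]{\langle #1\rangle}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\title{A short proof of long time existence for 2-D quadratic quasilinear wave equations in exterior domains with Neumann boundary conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For 2-D quadratic quasilinear wave equations outside a convex obstacle with the Neumann boundary condition, Hou, Yin and Yuan showed that solutions of size $\ve$ live up to time $\ve^{\delta-2}$, and that they are global under null conditions. We give a short proof of both theorems, including all the decay estimates, in a slightly stronger form. There are three ingredients: a change of the time variable which preserves the boundary condition and removes the quadratic null form, a comparison with free waves in which only derivatives of the free wave enter, and one convolution inequality for the fundamental solution. Ghost weights, good unknowns and successive improvements of the decay rates are not needed.

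\medskip\noindent\textbf{Keywords.} Quasilinear wave equation, Neumann boundary condition, null condition, lifespan, local energy decay.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Main results and remarks}

Let $\cO\subset\R^2$ be a compact convex set with smooth boundary which contains the origin. Put $\cK=\R^2\setminus\cO$ and let $\bn=(0,n_1,n_2)$ be the unit normal of $\R\times\p\cK$. We study the problem
\begin{equation}\label{QWE}
\left\{\begin{aligned}
&\Box u=Q^{\alpha\beta\mu}\p^2_{\alpha\beta}u\,\p_\mu u+Q^{\alpha\beta\mu\nu}\p^2_{\alpha\beta}u\,\p_\mu u\,\p_\nu u&&\text{in }[0,\infty)\times\cK,\\
&\p_\bn u=0&&\text{on }[0,\infty)\times\p\cK,\\
&(u,\p_tu)(0,\cdot)=(\ve u_0,\ve u_1).
\end{aligned}\right.
\end{equation}
Here $\Box=\p_t^2-\Delta$, $\p=(\p_0,\p_1,\p_2)$ with $\p_0=\p_t$, and repeated Greek indices are summed over $0,1,2$. The coefficients are constants, symmetric in $\alpha,\beta$.

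The standing hypotheses are those of \cite{HYY}. The nonlinearity is \emph{admissible}: at each boundary point,
\begin{equation}\label{adm}
Q^{\alpha\beta\mu}n_\alpha\xi_\beta p_\mu=Q^{\alpha\beta\mu\nu}n_\alpha\xi_\beta p_\mu p_\nu=0\qquad\text{for all }p,\xi\in\R^3\text{ orthogonal to }\bn.
\end{equation}
(Such vectors are exactly the values of the gradients of functions satisfying the boundary condition.) The data are smooth, supported in $|x|\le M_0$, and obey
\begin{equation}\label{data}
\|u_0\|_{H^{2N+1}(\cK)}+\|u_1\|_{H^{2N}(\cK)}\le1.
\end{equation}
They are \emph{compatible}: the functions $\p_t^ju(0,\cdot)$, $j\le2N$, computed from the equation satisfy the boundary condition. We write $X^j(I)=\bigcap_{i=0}^jC^i(I;H^{j-i}(\cK))$.

\begin{theorem}\label{thm1}
Let $N\ge11$. There are $c_0,\ve_0>0$ such that for $0<\ve\le\ve_0$ problem \eqref{QWE} has a solution in $X^{2N+1}([0,T_\ve])$, where $T_\ve=c_0\ve^{-2}|\ln\ve|^{-5}$.
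\end{theorem}

For the second theorem set $Q_0(f,h)=\p_tf\p_th-\nabla f\cdot\nabla h$, $Z=\{\p,\Omega\}$, $\Omega=x_1\p_2-x_2\p_1$, and $\bar\p_i=\p_i+\frac{x_i}{|x|}\p_t$ for $i=1,2$.

\begin{theorem}\label{thm2}
Let $N\ge21$. Suppose that the quadratic term in \eqref{QWE} is $2C^\alpha Q_0(\p_\alpha u,u)$ with constants $C^\alpha$, and that
\begin{equation}\label{null2}
Q^{\alpha\beta\mu\nu}\xi_\alpha\xi_\beta\xi_\mu\xi_\nu=0\qquad\text{whenever }\xi_0^2=\xi_1^2+\xi_2^2.
\end{equation}
There is $\ve_0>0$ such that for $0<\ve\le\ve_0$ problem \eqref{QWE} has a solution in $X^{2N+1}([0,\infty))$. For $|a|\le2N-20$ it satisfies
\begin{align}
|\p Z^au|&\le C\ve\w x^{-1/2}\w{t-|x|}^{-1},\label{da}\\
|\bar\p Z^au|&\le C\ve\w x^{-1/2}\w{t+|x|}^{-1}\ln(2+t),\label{db}\\
|Z^au|&\le C\ve\w{t+|x|}^{-1/2}\w{t-|x|}^{-1/2}\ln(2+|t-|x||).\label{dc}
\end{align}
Consequently, for $|a|\le2N-20$ and $\cK_R=\cK\cap\{|x|\le R\}$,
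\begin{equation}\label{dd}
\|\p^au\|_{L^2(\cK_R)}\le C_R\ve\frac{\ln(2+t)}{1+t},\qquad\|\p^a\p u\|_{L^2(\cK_R)}\le\frac{C_R\ve}{1+t}.
\end{equation}
\end{theorem}

\begin{remark}
Theorem \ref{thm1} contains \cite[Theorem 1.1]{HYY}, which gives the time $\ve^{\delta-2}$ for each $\delta\in(0,1)$ when $N\ge19$.

Theorem \ref{thm2} contains \cite[Theorem 1.2]{HYY}. That theorem assumes $N\ge40$ and states the pointwise bounds for $|a|\le N+1$. It has an extra factor $\ln^2(2+t)$ in \eqref{da}, except for $\p\p_tu$, and powers $0.001$ in place of the logarithms in \eqref{db} and \eqref{dc}. Its local energy bounds are \eqref{dd} for $u$ with $|a|\le2N-29$ and for $\p_tu$ with $|a|\le2N-30$.
\end{remark}

\begin{remark}
Other quadratic null forms were left open in \cite[Remark 1.2]{HYY}. Under \eqref{adm} they reduce to the case above, so Theorem \ref{thm2} holds for every admissible nonlinearity satisfying both null conditions. See Remark \ref{rem:all}.
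\end{remark}

\subsection{Application of the main results}

The potential of an irrotational isentropic flow past $\cO$ satisfies $\p_\bn\phi=0$ and
\[
\Box\phi=-2\nabla\phi\cdot\nabla\p_t\phi-\sum_{i,j=1}^2\p_i\phi\,\p_j\phi\,\p^2_{ij}\phi-(\gamma-1)\big(\p_t\phi+\tfrac12|\nabla\phi|^2\big)\Delta\phi .
\]
As observed in \cite{HYY}, this equation is admissible, and both null conditions hold when $\gamma=-1$. Thus Theorem \ref{thm1} covers polytropic gases, and Theorem \ref{thm2} with Remark \ref{rem:all} covers the Chaplygin gas.

\subsection{Previous results and sketches of proofs}

We recall the work in two space dimensions which is closest to ours.

$\bullet$ For the Cauchy problem the lifespan is at least $C\ve^{-2}$ \cite{Hor}. It is infinite under both null conditions, by Alinhac's ghost weight method \cite{Ali}.

$\bullet$ For the Dirichlet problem, global existence under both null conditions is proved in \cite{HYYD}, and almost global existence under the first one in \cite{HY}. The bound $C\ve^{-2}|\ln\ve|^{-3}$ without null conditions is in \cite{LRX}.

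$\bullet$ For the Neumann problem, cubic semilinear equations are treated in \cite{KKL,Kubo}, and the two theorems reproved here are due to Hou, Yin and Yuan \cite{HYY}. Ding, Hou and Yin \cite{DHY} later obtained the sharp lower bound of order $\ve^{-2}$ for data with a fixed leading profile, by adding a radiation field and an approximate solution to estimates of the same type. Theorem \ref{thm1} does not reach that sharp bound.

\medskip
The proof in \cite{HYY} uses weighted $L^\infty$ estimates quoted from several papers, a separate linear theory for sources in divergence form, four families of good unknowns, the ghost weight, and a long chain of improvements of energy and decay bounds. Three observations replace these.

First, admissibility forces the quadratic term in Theorem \ref{thm2} to be $2cQ_0(\p_tu,u)$. The new time $s=t+cu$ removes this term exactly and preserves the obstacle and the Neumann condition. The resulting equation is cubic, so the ordinary energy inequality suffices.

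Second, a free wave $W$ can be made to satisfy the Neumann condition by subtracting a term which contains only $\nabla W$. The poor decay of $W$ itself then never enters. For Theorem \ref{thm1} this gives an $L^2_tL^\infty_x$ estimate, and the Cauchy--Schwarz inequality in time finishes the proof.

Third, every weighted pointwise estimate for free waves that we need follows from one computation in elliptic coordinates. Theorem \ref{thm2} then needs a single bootstrap assumption.

Several ideas are borrowed. For the Chaplygin gas, the change of time is the light-cone correspondence with relativistic membranes of Bordemann and Hoppe \cite{BH}. To second order it is the normal form $u-cu\p_tu$ used in \cite{HYY}. The cut-off method is classical \cite{ST,KKL}. Space-time $L^2$ estimates, and their use to control boundary terms, follow Keel, Smith and Sogge \cite{KSS}; the proof of \eqref{smooth} is the smoothing argument of \cite{KPV}. Elliptic coordinates are familiar from bilinear estimates \cite{FK}. The integration along incoming rays in Lemma \ref{lem:good} comes from \cite{KK,Kubo}.

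Apart from elliptic regularity and Sobolev inequalities, we quote only local existence and linear local energy decay. Both are also quoted in \cite{HYY}.

Section \ref{s2} collects these facts and treats free waves and the null condition. Section \ref{s3} contains the linear exterior estimates. Theorems \ref{thm1} and \ref{thm2} are proved in Sections \ref{s4} and \ref{s5}.

\medskip\noindent\textbf{Notations:}
\begin{itemize}
\item $r=|x|$ and $\w x=(1+|x|^2)^{1/2}$. The symbol $Z^{\le k}f$ denotes the vector of all $Z^af$ with $|a|\le k$, and similarly for other fields.
\item $M\ge M_0+1$ is fixed with $\cO\subset\{r<M\}$, and $D=\cK_{M+1}$.
\item From now on time is translated so that the data are given at $t_0=M+1$. Solutions then vanish for $r\ge t-1$. With $q=t-r$, on their support we have
\[
1\le q\le t\ls\w xq,
\]
and $t$, $q$ are comparable to the original weights $\w{t+|x|}$, $\w{t-|x|}$.
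\item $\eta=\operatorname{diag}(1,-1,-1)$. For a matrix $g$ we write $g(\xi,\xi')=g^{\alpha\beta}\xi_\alpha\xi'_\beta$. A vector $\xi$ is null if $\eta(\xi,\xi)=0$.
\item $L^p_T$ refers to times $t\le T$. Constants in $\ls$ do not depend on $\ve$, $\ve_1$ or $T$.
\end{itemize}

\section{Preliminaries}\label{s2}

\subsection{Several lemmas}

We work with the slightly more general problem
\begin{equation}\label{gen}
\Box u=g^{\alpha\beta}(\p u)\p^2_{\alpha\beta}u,\qquad\p_\bn u|_{\p\cK}=0.
\end{equation}
Here $g(p)$ is a symmetric matrix, smooth near $p=0$, with $g(0)=0$ and
\begin{equation}\label{admg}
g(p)(\bn,\xi)=0\qquad\text{for }p,\xi\perp\bn.
\end{equation}
We put $P=\eta-g$; then \eqref{admg} also holds for $P$. By \emph{$\ve$-data of order $m$} we mean compatible data at time $t_0$, supported in $r\le t_0-1$ and of size $O(\ve)$ in $H^{m+1}\times H^m$. All lemmas below hold for any fixed $t_0\ge M+1$.

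\begin{lemma}[\textbf{Local existence}; see {\cite[Section 6]{LY}}]\label{lem:lwp}
Let $m\ge10$ and let $\ve$ be small. For $\ve$-data of order $m$, problem \eqref{gen} has a solution of size $O(\ve)$ in $X^{m+1}([t_0,t_0+2])$. It is unique among $C^2$ solutions and vanishes for $r\ge t-1$. It can be continued in $X^{m+1}$ as long as $\|\p u\|_{L^\infty}$ stays small and $\|\p\p^{\le m}u\|_{L^2}$ stays bounded.
\end{lemma}

\begin{lemma}[\textbf{Local energy decay} \cite{Mor,Vai,SS}; see {\cite[(17)]{Kubo}}]\label{lem:led}
If $\Box z=0$, $\p_\bn z|_{\p\cK}=0$ and $(z,\p_tz)(0)=(0,f)$ with $f$ supported in $\cK_R$, then
\[
\|\p^{\le1}z(t)\|_{L^2(\cK_R)}\le C_R\w t^{-1}\|f\|_{L^2}.
\]
\end{lemma}

\begin{lemma}[\textbf{Elliptic and Sobolev estimates}]
Let $f(t,x)$ have bounded support in $x$. Then
\begin{equation}\label{sob}
\w x^{1/2}|f|\ls\|Z^{\le2}f\|_{L^2}\qquad\text{on }\cK\text{ or on }\R^2.
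\end{equation}
If $\p_\bn f|_{\p\cK}=0$ and $k\ge1$, then
\begin{align}
\|\p\p^{\le k}f\|_{L^2(\cK)}&\ls\|\p\p_t^{\le k}f\|_{L^2(\cK)}+\|\p^{\le k-1}\Box f\|_{L^2(\cK)},\label{ell1}\\
\|\p^{\le k+1}f\|_{L^2(D)}&\ls\|\p^{\le1}\p_t^{\le k}f\|_{L^2(\cK_{M+2})}+\|\p^{\le k-1}\Box f\|_{L^2(\cK_{M+2})}.\label{ell2}
\end{align}
\end{lemma}

\begin{proof}
Inequality \eqref{sob} is the Sobolev inequality, used in polar coordinates on annuli of width one when $r$ is large.

Let $\phi(x)$ satisfy the Neumann condition and be constant near infinity. For $j\ge2$, elliptic regularity gives
\[
\|\nabla^j\phi\|_{L^2(\cK)}\ls\|\Delta\phi\|_{H^{j-2}(\cK)}+\|\phi\|_{H^{j-1}(D)};
\]
see the proof of \cite[Lemma 2.2]{KKL}. Subtracting the mean of $\phi$ over $D$ turns the last term into $\|\nabla\phi\|_{H^{j-2}(D)}$. Now take $\phi=\p_t^if$, write $\Delta=\p_t^2-\Box$, and use induction on $j$. This gives \eqref{ell1}. The same induction, with cutoffs at decreasing radii between $M+2$ and $M+1$, gives \eqref{ell2}.
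\end{proof}

\subsection{Two estimates for the Cauchy problem}

Let $E=\frac1{2\pi}(t^2-r^2)^{-1/2}\mathbf 1_{t>r}$ be the fundamental solution. In this subsection $H(s,y)$ is a function on $(-\infty,T]\times\R^2$ supported in $|y|\le s$, and $T\ge2$. Note that $Z^a(E*H)=E*Z^aH$.

\begin{lemma}[\textbf{Pointwise estimate}]\label{lem:conv}
Let $j\in\{0,1\}$ and suppose that $|\p^{\le j}H(s,y)|\le\w y^{-17/8}\Phi(s-|y|)$ with $\Phi\ge0$. Then for $q=t-r\ge0$,
\begin{equation}\label{conv}
|\p^j(E*H)(t,x)|\ls\int_0^q\w{t-\sigma}^{-1/2}\w{q-\sigma}^{-e_j}\Phi(\sigma)\,d\sigma,\qquad e_0=\tfrac12,\quad e_1=\tfrac98.
\end{equation}
\end{lemma}

\begin{proof}
Put $\kappa_j(\lambda)=\lambda^{-1/2}\w\lambda^{-j}\mathbf 1_{\lambda>0}$ and $E_j=(t+r)^{-1/2}\kappa_j(t-r)$. Split $E$ smoothly into a part supported in $t-r\le2$ and a part supported in $t-r\ge1$. If $j=1$, let the derivative fall on $H$ in the first part and on the kernel in the second. In both cases we obtain
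\[
|\p^j(E*H)|\ls E_j*|\p^{\le j}H|.
\]

In this convolution use elliptic coordinates $\tau\ge r$, $|\varphi|\le\pi$ for $y$, with foci $0$ and $x$:
\[
\rho=|y|=\frac{\tau-r\cos\varphi}2,\qquad\rho'=|x-y|=\frac{\tau+r\cos\varphi}2,\qquad dy=\frac{\rho\rho'\,d\tau\,d\varphi}{\sqrt{\tau^2-r^2}}.
\]
Replace $s$ by $\sigma=s-\rho$ and $\tau$ by $\nu=\tau-r$. Then $\lambda:=t-s-\rho'=q-\sigma-\nu$ and $\lambda+\tau=t-\sigma$. For $\lambda>0$ we have $\rho'\le\tau\le t-\sigma$, and also $\tau^2-r^2\ge\nu\tau$. Hence
\[
\frac{\rho'}{(\lambda+2\rho')^{1/2}(\tau^2-r^2)^{1/2}}\le\frac{\tau^{1/2}}{(t-\sigma)^{1/2}\nu^{1/2}}\ls\frac{\w\tau^{1/2}}{\w{t-\sigma}^{1/2}\nu^{1/2}}.
\]
Since $\rho=\nu/2+r\sin^2(\varphi/2)$, we have $1+\rho\gtrsim1+\nu+(1+\tau)\varphi^2$, and so
\[
\int_{-\pi}^\pi\rho\w\rho^{-17/8}d\varphi\ls\w\tau^{-1/2}\w\nu^{-5/8}.
\]
The powers of $\w\tau$ cancel, leaving
\[
E_j*|\p^{\le j}H|\ls\int_0^q\w{t-\sigma}^{-1/2}\Phi(\sigma)\int_0^{q-\sigma}\kappa_j(q-\sigma-\nu)\,\nu^{-1/2}\w\nu^{-5/8}\,d\nu\,d\sigma.
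\]
Splitting the inner integral at its midpoint shows that it is $O(\w{q-\sigma}^{-e_j})$.
\end{proof}

\begin{lemma}[\textbf{Space-time estimates}]
For $R\ge1$,
\begin{align}
\|\p(E*H)\|_{L^2_TL^2(r\le R)}&\ls R^{1/2}\|H\|_{L^1_TL^2},\label{smooth}\\
\|\p(E*H)\|_{L^2_TL^\infty}&\ls(\ln T)^{1/2}\|Z^{\le2}H\|_{L^1_TL^2}.\label{free}
\end{align}
\end{lemma}

\begin{proof}
Suppose that $\hat f$ is supported in the sector $\xi_1\ge|\xi_2|$. There the change of variable $\xi_1\mapsto|\xi|$ has Jacobian comparable to $1$. Plancherel's theorem in $(t,x_2)$ therefore gives
\[
\sup_{x_1}\|e^{\pm it\sqrt{-\Delta}}f\|_{L^2_{t,x_2}}\ls\|f\|_{L^2}.
\]
Integrate the square over $|x_1|\le R$ and add the four rotated sectors. Duhamel's formula and Minkowski's inequality then give \eqref{smooth}.

By \eqref{sob}, $\|f\|_{L^\infty}\ls\|\w x^{-1/2}Z^{\le2}f\|_{L^2}$. Since $E*H$ is supported in $r\le T$, summing the squares of \eqref{smooth} over dyadic $R\ls T$ gives \eqref{free}.
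\end{proof}

\subsection{Null condition and good derivatives}

For $g$ as in \eqref{gen}, the null condition is
\begin{equation}\label{nullg}
g(\lambda\xi)(\xi,\xi)=0\qquad\text{for null }\xi\text{ and small }\lambda.
\end{equation}

\begin{lemma}[\textbf{Null structure}]\label{lem:null}
Assume \eqref{nullg} and $g(p)=O(|p|^2)$. Let $|\p v|$ be small and put $\Gamma_j=|\bar\p Z^{\le j}v|+r^{-1}|\p Z^{\le j}v|$. For $r\ge M$, the quantity $|Z^a(g^{\alpha\beta}(\p v)\p^2_{\alpha\beta}v)|$ is bounded by a finite sum of products
\[
C\,\Gamma_{j_1}|\p Z^{\le j_2}v|\cdots|\p Z^{\le j_l}v|,\qquad l\ge3,\quad j_1+\dots+j_l\le|a|+1.
\]
\end{lemma}

\begin{proof}
With $\xi=(1,-x/r)$ and $\bar\p_0=0$ we have $\p_\alpha=\xi_\alpha\p_t+\bar\p_\alpha$. By \eqref{nullg},
\[
g^{\alpha\beta}(\p v)\p^2_{\alpha\beta}v=\big[g(\p v)-g(\xi\p_tv)\big](\xi,\xi)\,\p_t^2v+g^{\alpha\beta}(\p v)\big(\xi_\alpha\bar\p_\beta\p_tv+\bar\p_\alpha\p_\beta v\big).
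\]
By Taylor's formula this is a sum of terms $\Theta(x/r,\p v)\,\bar\p f_1\,\p f_2\,\p f_3$, where $\Theta$ is smooth and $(f_1,f_2,f_3)$ is a permutation of $(v,v,\p_\mu v)$.

Now apply $Z^a$. The functions $Z^b(x/r)$ are bounded. Also $[\Omega,\bar\p_i]$ is $\pm\bar\p_{3-i}$, and $[\p_\mu,\bar\p_i]=\p_\mu(x_i/r)\p_t$. Hence $|Z^b\bar\p f|\ls|\bar\p Z^{\le|b|}f|+r^{-1}|\p Z^{\le|b|}f|$, and the claim follows from the Leibniz rule.
\end{proof}

\begin{lemma}[\textbf{Good derivatives}]\label{lem:good}
Let $f\in C^3$ vanish for $r\ge t-1$. For $t\ge2t_0$ and $t/2\le r\le t$,
\[
|\bar\p f(t,x)|\ls\int_0^{q/2}\big(|\Box f|+t^{-1}|\p\Omega^{\le2}f|\big)\big(t-\lambda,(r+\lambda)x/r\big)\,d\lambda.
\]
\end{lemma}

\begin{proof}
The segment of integration lies in $[t_0,t]\times\cK$. On it, time and radius are comparable to $t$, and $f$ vanishes near its far end. So $|\Omega^{\le2}f|$ is bounded on the segment by a constant times the integral of $|\p\Omega^{\le2}f|$. Integrate the identity
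\[
(\p_t-\p_r)(\p_t+\p_r)(r^{1/2}f)=r^{1/2}\Box f+r^{-3/2}(\Omega^2+\tfrac14)f
\]
along the segment, and use $|\bar\p f|\le|(\p_t+\p_r)f|+r^{-1}|\Omega f|$.
\end{proof}

\section{Estimates for the linear initial boundary value problem}\label{s3}

In this section $w$ solves $\Box w=F$ in $(-\infty,T]\times\cK$ with $\p_\bn w|_{\p\cK}=0$. It vanishes for $t\le t_0$ and for $r\ge t-1$. Fix a smooth $\chi(x)$ equal to $0$ for $r\le M$ and to $1$ for $r\ge M+1$. Define
\begin{gather*}
W=E*(\chi F),\qquad b_k(t)=\|\p^{\le k}F(t)\|_{L^2(D)}+\|\p\p^{\le k+2}W(t)\|_{L^2(r\le M+1)},\\
I_k(t)=\int_0^t\w{t-s}^{-1}b_k(s)\,ds,
\end{gather*}
where $b_k=0$ after time $T$. Notice that $b_k$ contains only derivatives of $W$.

\begin{lemma}[\textbf{Comparison with a free wave}]\label{lem:dec}
There are functions $G$ and $\ell$, vanishing for $t\le t_0$ and for $r\ge M+1$, such that
\begin{equation}\label{dec}
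w=W+E*G+\ell\qquad\text{in }\cK.
\end{equation}
Moreover, for $k\ge1$,
\begin{equation}\label{decest}
\|\p\p^{\le k}w(t)\|_{L^2(D)}\ls I_k(t),\qquad|Z^{\le k+1}G|+|Z^{\le k+1}\ell|\ls I_{k+4}(t).
\end{equation}
\end{lemma}

\begin{proof}
Let $\psi\in C_0^\infty(\{r<M\})$ equal the signed distance to $\p\cK$ near $\p\cK$, and put
\[
h=\psi\nabla\psi\cdot\nabla W,\qquad z=w-W+h.
\]
On the boundary $\p_\bn h=\p_\bn W$, so $z$ satisfies the Neumann condition. Since $\Box W=0$ for $r<M$,
\[
\Box z=(1-\chi)F-[\Delta,\psi\nabla\psi\cdot\nabla]W.
\]
This is supported in $D$, and $\|\p^{\le k}\Box z\|_{L^2}\ls b_k$. The inequality $|f(t)|\le\int_{t-1}^t(|f|+|f'|)\,ds$ gives
\[
\|\p^{\le k-1}\Box z\|_{L^2}+\|\p\p^{\le k}W\|_{L^2(D)}+\|\p^{\le k+1}h\|_{L^2}\ls I_k.
\]
Apply Lemma \ref{lem:led} and Duhamel's formula to $\p_t^jz$ for $j\le k$, and then use \eqref{ell2}. This yields $\|\p^{\le k+1}z\|_{L^2(D)}\ls I_k$, and hence the first bound in \eqref{decest}.

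Finally put $G=\Box(\chi z)$ and $\ell=(1-\chi)z-h$. Then $\chi z=E*G$, which gives \eqref{dec}. Both $G$ and $\ell$ are supported in $r\le M+1$. By the Sobolev embedding,
\[
|Z^{\le k+1}G|+|Z^{\le k+1}\ell|\ls\|\p^{\le k+5}z\|_{L^2(D)}+\|\p^{\le k+3}h\|_{L^2}\ls I_{k+4}.\qedhere
\]
\end{proof}

\begin{lemma}[\textbf{Space-time estimates of $\p w$}]
For $k\ge1$,
\begin{align}
\|\p\p^{\le k}w\|_{L^2_TL^2(D)}&\ls\ln T\,\|\p^{\le k+2}F\|_{L^1_TL^2},\label{L1}\\
\|\p Z^{\le k}w\|_{L^2_TL^\infty}&\ls(\ln T)^{3/2}\|Z^{\le k+6}F\|_{L^1_TL^2}.\label{L2}
\end{align}
\end{lemma}

\begin{proof}
For $f$ vanishing at $t_0$ we have $\|f\|_{L^2_T}\le\|f\|_{L^1_T}+\|f'\|_{L^1_T}$. Together with \eqref{smooth} this gives $\|b_k\|_{L^2}\ls\|\p^{\le k+2}F\|_{L^1_TL^2}$. By Young's inequality,
\begin{equation}\label{young}
\|I_k\|_{L^2(0,T+M+1)}\ls\ln T\,\|\p^{\le k+2}F\|_{L^1_TL^2}.
\end{equation}
This proves \eqref{L1}.

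For \eqref{L2} use \eqref{dec}. The term $W$ is bounded by \eqref{free}, and $\ell$ by \eqref{decest} and \eqref{young}. To treat $G$, note that $I_k(s)\ls I_k(s')$ for $s\le s'\le s+M+1$. Hence
\[
|Z^{\le k+1}G(s,y)|\ls\w y^{-17/8}\Phi(s-|y|),\qquad\Phi(\sigma)=I_{k+4}(\sigma+M+1).
\]
By \eqref{conv} and the Cauchy--Schwarz inequality,
\[
\|\p Z^{\le k}(E*G)(t)\|_{L^\infty}^2\ls\int_0^t\w{t-\sigma}^{-1}\Phi(\sigma)^2d\sigma.
\]
Integration in $t$ and \eqref{young} complete the proof.
\end{proof}

\begin{lemma}[\textbf{Pointwise decay of $w$ and $\p w$}]\label{lem:pw}
If $k\ge1$ and $|Z^{\le k+7}F|\le\w x^{-17/8}\w q^{-9/8}$, then for $q\ge1$
\[
|\p Z^{\le k}w|\ls\w x^{-1/2}q^{-1},\qquad|Z^{\le k}w|\ls t^{-1/2}q^{-1/2}\ln(1+q).
\]
\end{lemma}

\begin{proof}
Estimate \eqref{conv} with $\Phi=\w\sigma^{-9/8}$ gives $|\p\p^{\le k+6}W|\ls\w q^{-9/8}$. Hence $b_{k+4}\ls t^{-9/8}$ and $I_{k+4}\ls t^{-1}$. By \eqref{decest}, $\ell$ satisfies the claimed bounds, and
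\[
|Z^{\le k+1}(\chi F+G)|\ls\w x^{-17/8}\w q^{-1}.
\]
Apply \eqref{conv} with $\Phi=\w\sigma^{-1}$ to $w-\ell=E*(\chi F+G)$. Since $t-\sigma\ge r$,
\[
|\p Z^{\le k}(w-\ell)|\ls\w x^{-1/2}\int_0^q\w{q-\sigma}^{-9/8}\w\sigma^{-1}d\sigma\ls\w x^{-1/2}q^{-1}.
\]
Since $t\w{q-\sigma}\ls q\w{t-\sigma}$ for $0\le\sigma\le q$,
\[
|Z^{\le k}(w-\ell)|\ls t^{-1/2}q^{1/2}\int_0^q\w{q-\sigma}^{-1}\w\sigma^{-1}d\sigma\ls t^{-1/2}q^{-1/2}\ln(1+q).\qedhere
\]
\end{proof}

To apply these lemmas to a solution $u$ of \eqref{gen}, we take $w=\zeta(t)u$, where $\zeta$ is smooth, $\zeta=0$ for $t\le t_0$ and $\zeta=1$ for $t\ge t_0+1$. Then
\begin{equation}\label{cut}
F=\zeta\Box u+2\zeta'\p_tu+\zeta''u.
\end{equation}
The last two terms, and also $u-w$, live in a fixed bounded set. By Lemma \ref{lem:lwp} they contribute $O(\ve)$ to every estimate below.

\section{Proof of Theorem \ref{thm1}}\label{s4}

\subsection{Energy estimates}

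The following lemma serves for both theorems.

\begin{lemma}[\textbf{Energy estimates}]\label{lem:en}
Let $m\ge22$ be even and let $g(p)=O(|p|^d)$ with $d\in\{1,2\}$. Let $u\in X^{m+1}([t_0,T])$, $T\ge t_0+1$, solve \eqref{gen} with $\ve$-data of order $m$, where $\ve$ is small. Put
\[
\Lambda(t)=\|\p Z^{\le m/2}u(t)\|_{L^\infty}^d,\qquad A=\exp\Big(C\int_{t_0}^T\Lambda\,dt\Big).
\]
There are constants $C,\Lambda_0>0$ such that, if $\Lambda\le\Lambda_0$ on $[t_0,T]$, then
\begin{align}
\|\p\p^{\le m}u\|_{L^\infty_TL^2}&\ls\ve A,\label{E1}\\
\|\p Z^{\le m-4}u\|_{L^\infty_TL^2}&\ls\ve A\ln T,\label{E2}\\
\|\p Z^{\le m-11}u\|_{L^2_TL^\infty}&\ls\ve A(\ln T)^{5/2}.\label{E3}
\end{align}
\end{lemma}

\begin{proof}
We enlarge $C$ finitely many times, which absorbs powers of $A$ and factors $\int\Lambda\,dt$.

By the equation, $Z^a\Box u$ is a sum of terms $\Theta(\p u)\,\p Z^{b_1}u\cdots\p Z^{b_l}u$ with $\Theta$ smooth, $l\ge d+1$ and $\sum|b_i|\le|a|+1$. For $|a|\le m$, at most one $|b_i|$ exceeds $m/2$. The terms of top order add up to $g^{\alpha\beta}\p^2_{\alpha\beta}Z^au$. Therefore
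\begin{equation}\label{prod}
|Z^a\Box u|\ls|\p Z^{\le m/2}u|^d|\p Z^{\le|a|+1}u|,\qquad|P^{\alpha\beta}(\p u)\p^2_{\alpha\beta}Z^au|\ls\Lambda|\p Z^{\le|a|}u|,
\end{equation}
and the same holds with $\p$ in place of $Z$.

With $P=P(\p u)$, define
\[
\cE[f]=\int_\cK\big(2P^{0\beta}\p_\beta f\,\p_tf-P(\p f,\p f)\big)dx.
\]
This is comparable to $\|\p f\|_{L^2}^2$. Multiplying $P^{\alpha\beta}\p^2_{\alpha\beta}f$ by $2\p_tf$ and integrating gives
\begin{equation}\label{enid}
\frac d{dt}\cE[f]\ls\Lambda\cE[f]+\|\p f\|_{L^2}\|P^{\alpha\beta}\p^2_{\alpha\beta}f\|_{L^2}+\Big|\int_{\p\cK}P(\bn,\p f)\,\p_tf\Big|.
\end{equation}

Take $f=\p_t^ju$ with $j\le m$, after the usual regularization in $t$ when $j=m$. The boundary term vanishes by \eqref{admg}. By \eqref{ell1}, \eqref{prod} and the smallness of $\Lambda_0$, the sum $\sum_{j\le m}\cE[\p_t^ju]$ is comparable to $\|\p\p^{\le m}u\|_{L^2}^2$. Gronwall's inequality gives \eqref{E1}.

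It follows that $\|\p^{\le m-1}\Box u\|_{L^1_TL^2}\ls\ve A$. By \eqref{L1} and \eqref{cut},
\begin{equation}\label{loc}
\|\p\p^{\le m-3}u\|_{L^2_TL^2(D)}\ls\ve A\ln T.
\end{equation}
Now take $f=Z^au$ with $|a|\le m-4$ in \eqref{enid}. By the trace theorem the boundary term is $O(\|\p\p^{\le m-3}u\|_{L^2(D)}^2)$. Its time integral is controlled by \eqref{loc}, so Gronwall's inequality gives \eqref{E2}.

Finally, \eqref{prod} and \eqref{E2} give $\|Z^{\le m-5}\Box u\|_{L^1_TL^2}\ls\ve A\ln T$. Then \eqref{L2} gives \eqref{E3}.
\end{proof}

\subsection{Completion of the proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Use Lemma \ref{lem:en} with $m=2N$ and $d=1$. Suppose that $T\le t_0+T_\ve$ and that
\[
\Lambda\le\Lambda_0\ \text{ on }[t_0,T],\qquad\int_{t_0}^T\Lambda\,dt\le1.
\]
For small $\ve$ this is true when $T=t_0+2$. Then $A\ls1$, and \eqref{sob} and \eqref{E2} give $\Lambda\ls\ve|\ln\ve|$. Since $N\le2N-11$, estimate \eqref{E3} gives
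\[
\int_{t_0}^T\Lambda\,dt\le T^{1/2}\|\Lambda\|_{L^2_T}\ls\ve T^{1/2}(\ln T)^{5/2}\ls c_0^{1/2}.
\]
Both assumptions are thus strictly improved if first $c_0$ and then $\ve_0$ are chosen small. By \eqref{E1} and Lemma \ref{lem:lwp}, the solution extends to time $t_0+T_\ve$.
\end{proof}

\section{Proof of Theorem \ref{thm2}}\label{s5}

\subsection{Removal of the quadratic terms}

Take $p=\xi=(1,0,0)$ in \eqref{adm}. For the quadratic term of Theorem \ref{thm2} this reads $C^1n_1+C^2n_2=0$ on $\p\cK$. Hence $C^1=C^2=0$. With $c=C^0$, the equation has the form \eqref{gen}, where $g$ satisfies \eqref{admg}, \eqref{nullg} and
\begin{equation}\label{lin}
g(p)(\xi,\xi)=2c\,\xi_0\,\eta(p,\xi)+O(|p|^2|\xi|^2).
\end{equation}
Only these three properties of $g$ are used below.

\begin{lemma}[\textbf{Change of the time variable}]\label{lem:time}
Let $u\in C^2$ have small gradient, and define $v$ by
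\[
u=v\circ\Psi,\qquad\Psi(t,x)=(s,x)=(t+cu(t,x),x).
\]
Then $u$ solves \eqref{gen} if and only if $v$ solves \eqref{gen} with a matrix $\tilde g$ in place of $g$. This matrix satisfies \eqref{admg}, \eqref{nullg} and $\tilde g(p)=O(|p|^2)$.
\end{lemma}

\begin{proof}
The chain rule gives
\[
(1-c\p_sv)\p u=\p v,\qquad(1-c\p_sv)\p^2_{\alpha\beta}u=\p_\alpha\Psi^\mu\,\p_\beta\Psi^\nu\,\p^2_{\mu\nu}v.
\]
The first identity shows that the Neumann condition is preserved. The second shows that $P^{\alpha\beta}(\p u)\p^2_{\alpha\beta}u=0$ is equivalent to $\tilde P^{\mu\nu}(\p v)\p^2_{\mu\nu}v=0$, where
\[
\tilde P(p)(\xi,\xi')=P(\hat p)(\xi+c\xi_0\hat p,\ \xi'+c\xi_0'\hat p),\qquad\hat p=\frac p{1-cp_0}.
\]
Put $\tilde g=\eta-\tilde P$. The part of $\tilde P(p)(\xi,\xi)$ which is linear in $p$ equals $2c\xi_0\eta(p,\xi)-2c\xi_0\eta(p,\xi)=0$, by \eqref{lin}. If $p,\xi\perp\bn$, then $\tilde P(p)(\bn,\xi)=P(\hat p)(\bn,\xi+c\xi_0\hat p)=0$. If $\xi$ is null and $p=\lambda\xi$, then $\hat p$ and $\xi+c\xi_0\hat p$ are multiples of $\xi$, so $\tilde P(p)(\xi,\xi)=0$.
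\end{proof}

\subsection{Global solutions of the cubic equation}

In this subsection the time variable of $v$ is again called $t$.

\begin{lemma}[\textbf{The cubic problem}]\label{lem:cubic}
Let $g(p)=O(|p|^2)$ satisfy \eqref{admg} and \eqref{nullg}. Let $m\ge32$ be even and put $k=m-16$. For small $\ve$ and $\ve$-data of order $m$, problem \eqref{gen} has a global solution $v\in X^{m+1}$, and on its support
\begin{gather*}
|\p Z^{\le k}v|\ls\ve\w x^{-1/2}q^{-1},\qquad|\bar\p Z^{\le k-2}v|\ls\ve\w x^{-1/2}t^{-1}\ln t,\\
|Z^{\le k}v|\ls\ve t^{-1/2}q^{-1/2}\ln(1+q).
\end{gather*}
\end{lemma}

\begin{proof}
Let $\ve_1=B\ve$, where $B$ is a large constant and $\ve$ is so small that $\ve_1$ is small. We assume that on $[t_0,T]$
\begin{equation}\label{BA}
|\p Z^{\le k}v|\le\ve_1\w x^{-1/2}q^{-1}.
\end{equation}
By Lemma \ref{lem:lwp} this holds for $T=t_0+2$.

\emph{Step 1. Higher derivatives.} Since $m/2\le k$ and $t\ls\w xq$, Lemma \ref{lem:en} applies with $d=2$ and $\Lambda\ls\ve_1^2/t$. At time $t$ we thus have $A\le t^{C\ve_1^2}$. By \eqref{E2} and \eqref{sob},
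\begin{equation}\label{high}
|\p Z^{\le m-6}v|\ls\ve_1\w x^{-1/2}t^{1/8}.
\end{equation}
Then \eqref{prod} gives
\begin{equation}\label{crude}
|Z^{\le k-2}\Box v|\ls\ve_1^3\w x^{-3/2}q^{-3},\qquad|Z^{\le m-8}\Box v|\ls\ve_1^3\w x^{-3/2}q^{-2}t^{1/8}.
\end{equation}

\emph{Step 2. Good derivatives.} With $\Gamma_j$ as in Lemma \ref{lem:null}, we claim that for $r\ge M$
\begin{equation}\label{gd}
\Gamma_{k-2}\ls\ve_1\w x^{-1/2}t^{-1}\ln t,\qquad\Gamma_{m-8}\ls\ve_1\w x^{-1/2}t^{-7/8}q.
\end{equation}
The terms with $r^{-1}$ are covered by \eqref{BA} and \eqref{high}, because $r^{-1}\ls q/t$. If $r\le t/2$ or $t\le2t_0$, then $q\gtrsim t$, and the same two estimates cover the terms with $\bar\p$.

In the remaining region apply Lemma \ref{lem:good} to $Z^av$, and write $q'=q-2\lambda\in[1,q]$ on the segment. By \eqref{BA}, \eqref{high} and \eqref{crude}, the integrand is $O(\ve_1t^{-3/2}/q')$ if $|a|\le k-2$, and $O(\ve_1t^{-11/8})$ if $|a|\le m-8$. Integration gives \eqref{gd}.

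\emph{Step 3. The source.} Let $|a|\le m-9$ and $r\ge M$. In each product of Lemma \ref{lem:null} the indices add up to at most $m-8$, so at most one of them exceeds $k-2$. According to whether or not this index is $j_1$, the product is bounded by a constant times
\[
\ve_1^3\cdot\w x^{-1/2}t^{-7/8}q\cdot\w x^{-1}q^{-2}\qquad\text{or}\qquad\ve_1^3\cdot\w x^{-1/2}t^{-1}\ln t\cdot\w x^{-1/2}q^{-1}\cdot\w x^{-1/2}t^{1/8}.
\]
Hence
\[
|Z^{\le m-9}\Box v|\ls\ve_1^3\w x^{-3/2}t^{-3/4}q^{-1}\ls\ve_1^3\w x^{-17/8}q^{-9/8}.
\]
For $r\le M$ we have $q\gtrsim t$, and this bound follows from \eqref{crude}.

\emph{Step 4. Closing the argument.} Since $m-9=k+7$, Lemma \ref{lem:pw} and \eqref{cut} give
\[
|\p Z^{\le k}v|\le C(\ve+\ve_1^3)\w x^{-1/2}q^{-1},\qquad|Z^{\le k}v|\le C(\ve+\ve_1^3)t^{-1/2}q^{-1/2}\ln(1+q),
\]
with $C$ independent of $B$. If $B\ge4C$ and $\ve$ is small, this improves \eqref{BA} by a factor $1/2$. By \eqref{E1} and Lemma \ref{lem:lwp} the solution is global. The bound for $\bar\p$ is \eqref{gd} when $r\ge M$, and follows from \eqref{BA} when $r\le M$.
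\end{proof}

\subsection{Completion of the proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
By Lemma \ref{lem:lwp} and the Sobolev embedding, $u$ exists on $[t_0,t_0+2]$ and has size $O(\ve)$ in $C^{2N-1}$ there. The stated estimates therefore hold on this interval.

The function $v$ of Lemma \ref{lem:time} is defined on a region containing $t_0+\frac12\le s\le t_0+\frac32$, and it also has size $O(\ve)$ in $C^{2N-1}$. It vanishes for $r\ge s-1$, because $\Psi$ is the identity where $u=0$. Hence its Cauchy data at $s=t_0+1$ are $\ve$-data of order $m=2N-2$; they are compatible because $v$ is a solution.

Lemma \ref{lem:cubic}, with $k=2N-18$, extends $v$ to all later times. Since $v$ and $\p v$ are $O(\ve)$, the map $(s,x)\mapsto(s-cv(s,x),x)$ is a diffeomorphism onto $[t_0,\infty)\times\cK$. By Lemma \ref{lem:time} we obtain a global solution $u\in C^{2N-3}$ of the original problem.

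We transfer the estimates. For any vector field $Y$ whose coefficients depend only on $x$,
\[
Y(f\circ\Psi)=\Big(Yf+\frac{c\,Yv}{1-c\p_sv}\,\p_sf\Big)\circ\Psi.
\]
By induction, $Z^au=\Theta_a(Z^{\le|a|}v)\circ\Psi$, where $\Theta_a$ is smooth near $0$ and $\Theta_a(0)=0$. For $|a|\le k$, both $Z^{\le|a|}v$ and $\p Z^{\le|a|}v$ are small. One more use of the formula gives
\[
|Z^au|\ls|Z^{\le|a|}v|\circ\Psi,\qquad|YZ^au|\ls|YZ^{\le|a|}v|\circ\Psi\quad\text{for }Y=\p_\alpha,\ \bar\p_i.
\]
As $|s-t|\ls\ve$, the weights in $s$ and in $t$ are comparable. This proves \eqref{da}--\eqref{dc}, and \eqref{dd} follows from \eqref{da} and \eqref{dc}.

It remains to check the regularity. By uniqueness, $u$ coincides with the maximal $X^{2N+1}$ solution of Lemma \ref{lem:lwp}. Since $N\le2N-20$, estimate \eqref{da} gives $\|\p Z^{\le N}u\|_{L^\infty}\ls\ve$. Then \eqref{E1}, with $m=2N$ and $d=1$, bounds $\|\p\p^{\le2N}u\|_{L^2}$ on every bounded time interval. So the maximal solution is global.
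\end{proof}

\begin{remark}\label{rem:all}
Assume only \eqref{adm}, \eqref{null2} and the first null condition, namely $Q^{\alpha\beta\mu}\xi_\alpha\xi_\beta\xi_\mu=0$ for null $\xi$. Put $g_1^{\alpha\beta}(p)=Q^{\alpha\beta\mu}p_\mu$. The normal takes every direction, so in \eqref{adm} we may choose $(n_1,n_2)$ parallel to $(p_2,-p_1)$. Taking $\xi=(1,0,0)$ and $\xi=(0,p_1,p_2)$ gives
\[
g_1^{01}p_2=g_1^{02}p_1,\qquad(g_1^{11}-g_1^{22})p_1p_2=g_1^{12}(p_1^2-p_2^2).
\]
The entries are linear in $p$. Hence $g_1^{0i}=-cp_i$ for a constant $c$, $g_1^{12}=0$ and $g_1^{11}=g_1^{22}$. In other words,
\[
g_1(p)(\xi,\xi)=2c\,\xi_0\eta(p,\xi)+L_1(p)\eta(\xi,\xi)+L_2(p)\xi_0^2
\]
with linear forms $L_1$ and $L_2$. The first null condition gives $L_2=0$.

Move $L_1(\p u)\Box u$ to the left side of the equation and divide by $1-L_1(\p u)$. The result has the form \eqref{gen} and satisfies \eqref{admg}, \eqref{nullg} and \eqref{lin}. The proof of Theorem \ref{thm2} therefore applies without change.
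\end{remark}

\end{document}
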